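\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\domain}{\mathsf{D}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title[Diagonalization by completing squares]{Diagonalization of
positive sesquilinear form measures by completing squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsection*{Abstract}
A short proof is given of the theorem of Hyt\"onen, Pellonp\"a\"a and
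Ylinen on the pointwise diagonalization of positive sesquilinear form
measures. Squares are completed in the measure itself, one basis
vector at a time, each row being differentiated with respect to its
own diagonal entry. The proof rests on one scalar inequality. It needs
no measurable family of positive forms to start from, no quotient
spaces, no orthonormalization and no measurable selectors. The Naimark
type dilation, its direct integral form and the generalized
eigenvector expansion of an unbounded normal operator follow directly.

\subsection*{Mathematics Subject Classification}
47A70 (Primary); 47A07, 47B15 (Secondary).

\subsection*{Keywords and phrases}
Sesquilinear form measure, Cholesky factorization, Hellinger integral,
generalized eigenvector, Naimark dilation, direct integral.

\section{Introduction}

In Dirac's formalism an observable is written as an integral of rank
one terms $\ket{d}\bra{d}$, where the ``vectors'' $d$ need not belong
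to the Hilbert space. Hyt\"onen, Pellonp\"a\"a and Ylinen \cite{HPY}
justified such expansions for every positive sesquilinear form measure
on a vector space of countable dimension, and hence for every positive
operator measure on a separable Hilbert space. Their central result,
\cite[Theorem~4.5]{HPY}, provides the expansion together with a
measurable biorthogonal system. Their direct integral representation
and their eigenvector theorem for normal operators are derived from
it, and it has since been applied to the structure of quantum
observables, see e.g.\ \cite{HeP,HaP}.

The purpose of this note is to prove that theorem, in full, by a
simpler method. A positive quadratic form is diagonalized by
completing a square, subtracting it, and repeating; this is Lagrange's
reduction, or the Cholesky factorization. We observe that the same can
be done to a form \emph{measure}, if division by the pivot is read as
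differentiation with respect to the pivot measure. The derivative
always exists, so that a vanishing pivot is not a special case, and
the outcome is a triangular matrix of functions which has ones on the
diagonal at every point. The biorthogonal vectors are obtained by
inverting this matrix.

The note is arranged as follows. Notation is fixed in
Sec.~\ref{sec:prelim}. The squares are completed in
Sec.~\ref{sec:triangular}, and the main theorem is read off in
Sec.~\ref{sec:pointwise}. The last two sections are not needed for its
proof. They recover the other principal theorems of \cite{HPY}: the
dilation and its direct integral form in Sec.~\ref{sec:direct}, and
the expansion of a normal operator in Sec.~\ref{sec:normal}.

The earlier proofs known to us first produce a positive density and
then diagonalize it at each point in a measurable way. In
\cite[Sec.~4]{HPY} the density is made positive outside a single null
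set by rational approximation, and a measurable Gram--Schmidt process
is run in quotient spaces which vary with the point, much as in the
theory of measurable fields of Hilbert spaces
\cite[Part~II, Ch.~1]{Dixmier}. In \cite[Sec.~7]{HPY} and \cite{HPY2}
an expansion is obtained from the Radon--Nikod\'ym property of the
trace class and a measurable selection theorem. (For the related
multiplicity theory of operator measures on the line, see \cite{MM}.)
Here both stages are replaced by one induction, in which positivity is
only ever checked for measures, and no exceptional set has to be
removed.

The ingredients are classical. Lemma~\ref{lem:hellinger} is the basic
estimate for Hellinger integrals \cite{Hellinger}, and its proof uses
the Hilbert space device of von Neumann's proof of the
Radon--Nikod\'ym theorem. In matrix algebra, completing squares is the
dual form of orthogonalization; for a spectral measure our induction
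corresponds to splitting off cyclic subspaces, cf.\
\cite[Ch.~VII]{Stone}. The renumbering of the non-zero terms in
Sec.~\ref{sec:pointwise} and the arguments in Sec.~\ref{sec:direct}
follow \cite{HPY}. What we have not found elsewhere is the proof of the
diagonalization theorem by elimination at the level of measures.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $(\Omega,\Sigma)$ is a measurable space,
$\N=\{0,1,2,\dots\}$, and $V$ is a complex vector space with a Hamel
basis $(e_m)_{m\in\N}$. Sesquilinear forms and inner products are
linear in the second variable.

\begin{definition}
A \emph{positive sesquilinear form measure} (\emph{PSFM}) $E$ assigns
to each $X\in\Sigma$ a sesquilinear form $E_X$ on $V$ in such a way
that, for all $\phi,\psi\in V$, we have $E_X(\phi,\phi)\geq0$ and
$X\mapsto E_X(\phi,\psi)$ is a complex measure. This measure is
denoted by $E(\phi,\psi)$.
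\end{definition}

Like all positive forms, the $E_X$ are Hermitian and satisfy
\begin{equation}\label{eq:CS}
  |E_X(\phi,\psi)|^2\leq E_X(\phi,\phi)\,E_X(\psi,\psi).
\end{equation}
We fix a PSFM $E$ and a $\sigma$-finite positive measure $\mu$ on
$\Sigma$ such that $E_X=0$ whenever $\mu(X)=0$. The choice made in
\cite{HPY} is the finite measure
\begin{equation}\label{eq:mu}
  \mu(X)=\sum_{m=0}^\infty
  \frac{\alpha_m\,E_X(e_m,e_m)}{1+E_\Omega(e_m,e_m)},
  \qquad \alpha_m>0,\quad\sum_{m=0}^\infty\alpha_m<\infty;
\end{equation}
by \eqref{eq:CS}, its null sets are exactly the sets $X$ with $E_X=0$.

An element of the algebraic dual $V^*$ is written $\bra d$, and its
value at $\phi$ is $\ip d\phi$. We put
$\ip\phi d=\overline{\ip d\phi}$ and write $\ket d$ for the antilinear
functional $\phi\mapsto\ip\phi d$.

Measurable always means $\Sigma$-measurable, which implies the
$\mu$-measurability used in \cite{HPY}. A map
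$\omega\mapsto\bra{d(\omega)}\in V^*$ is measurable if
$\omega\mapsto\ip{d(\omega)}{\phi}$ is measurable for each $\phi\in V$.
A map $g:\Omega\to V$ is measurable if its coordinates in the basis
$(e_m)$ are. In that case $\omega\mapsto\ip d{g(\omega)}$ is measurable
for each $\bra d\in V^*$, being a pointwise finite sum of multiples of
the coordinates; thus $g$ is also weakly measurable, as required in
\cite{HPY}. The argument $\omega$ is often suppressed.

\section{Completing squares in a form measure}\label{sec:triangular}

The following lemma says that a square can be subtracted from a PSFM
without destroying positivity.

\begin{lemma}\label{lem:hellinger}
Let $R$ be a PSFM, let $e,\psi\in V$, and put $\nu=R(e,e)$. Then
$R(e,\psi)$ has a density $u\in L^2(\nu)$ with respect to $\nu$, and
\[
  \int_X|u|^2\,d\nu\leq R_X(\psi,\psi),\qquad X\in\Sigma.
\]
\end{lemma}

\begin{proof}
For a simple function $s=\sum_i a_i\chi_{X_i}$ with disjoint
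measurable sets $X_i\subset X$, the Cauchy--Schwarz inequality for
forms and then for sums gives
\[
  \Big|\int\bar s\,dR(e,\psi)\Big|
  \leq\sum_i|a_i|\,\nu(X_i)^{1/2}R_{X_i}(\psi,\psi)^{1/2}
  \leq\|s\|_{L^2(\nu)}\,R_X(\psi,\psi)^{1/2}.
\]
By the case $X=\Omega$ and the Riesz representation theorem, there is
$u\in L^2(\nu)$ with $\int\bar s\,dR(e,\psi)=\int\bar su\,d\nu$ for all
simple $s$. So $u$ is a density of $R(e,\psi)$. For general $X$, let
$s\to\chi_Xu$ in $L^2(\nu)$ to get
$\|\chi_Xu\|^2\leq\|\chi_Xu\|\,R_X(\psi,\psi)^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:triangular}
There are finite positive measures $\nu_j$ and measurable maps
$\omega\mapsto\bra{u_j(\omega)}\in V^*$, $j\in\N$, such that
\begin{equation}\label{eq:unit}
  \ip{u_j(\omega)}{e_j}=1,\qquad
  \ip{u_j(\omega)}{e_m}=0\quad(m<j)
\end{equation}
for all $\omega\in\Omega$, the functions $\ip{u_j}{\psi}$ belong to
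$L^2(\nu_j)$, and
\begin{equation}\label{eq:triangular}
  E_X(\phi,\psi)=\sum_{j=0}^\infty\int_X
  \ip\phi{u_j}\ip{u_j}\psi\,d\nu_j,
  \qquad X\in\Sigma,\ \phi,\psi\in V.
\end{equation}
\end{proposition}

\begin{proof}
Starting from $R^0=E$, we construct PSFMs $R^j$ such that
$R^j(e_m,\cdot)=0$ for $m<j$. Given $R^j$, put $\nu_j=R^j(e_j,e_j)$.
By Lemma~\ref{lem:hellinger}, each measure $R^j(e_j,e_m)$ has a
density $\Omega\to\C$ with respect to $\nu_j$. Choose one and call it
$\ip{u_j}{e_m}$, taking the constant $1$ for $m=j$ and the constant
$0$ for $m<j$, where the measure is zero by Hermitian symmetry. This
defines $\bra{u_j(\omega)}\in V^*$ for every $\omega$, and
\eqref{eq:unit} holds.

By linearity, $\ip{u_j}\psi$ is a density of $R^j(e_j,\psi)$ for every
$\psi\in V$. Hence, by the lemma, it belongs to $L^2(\nu_j)$, and
\[
  R^{j+1}_X(\phi,\psi):=R^j_X(\phi,\psi)
  -\int_X\ip\phi{u_j}\ip{u_j}\psi\,d\nu_j
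\]
is again a PSFM. The two terms on the right vanish for $\phi=e_m$,
$m<j$, and cancel for $\phi=e_j$. This completes the induction.

If $\phi\in\lin\{e_0,\dots,e_N\}$, then $R^{N+1}(\phi,\psi)=0$ and
$\ip\phi{u_j}=0$ for $j>N$. Thus \eqref{eq:triangular} is a finite
telescoping sum.
\end{proof}

\section{Pointwise diagonalization}\label{sec:pointwise}

It remains to invert the triangular matrix and to normalize its rows.
With $\mu$ as in \eqref{eq:mu}, the next result is
\cite[Theorem~4.5]{HPY}.

\begin{theorem}\label{th:main}
There are measurable maps $n:\Omega\to\N\cup\{\infty\}$,
$g_k:\Omega\to V$ and $\omega\mapsto\bra{d_k(\omega)}\in V^*$,
$k\in\N$, such that
\begin{equation}\label{eq:biorth}
  \ip{d_k(\omega)}{g_\ell(\omega)}
  =\delta_{k\ell}\,\chi_{\{n>k\}}(\omega)
  \qquad\text{for all }\omega\in\Omega,\ k,\ell\in\N,
\end{equation}
and, for all $X\in\Sigma$ and $\phi,\psi\in V$,
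\begin{equation}\label{eq:main}
  E_X(\phi,\psi)=\int_X\sum_{k<n(\omega)}
  \ip\phi{d_k(\omega)}\ip{d_k(\omega)}\psi\,d\mu(\omega).
\end{equation}
The sum has only finitely many non-zero terms: if
$\phi\in\lin\{e_0,\dots,e_N\}$, then $\ip{d_k(\omega)}\phi=0$ for all
$k>N$ and all $\omega$. Moreover, $d_k(\omega)$ and $g_k(\omega)$
vanish for $k\geq n(\omega)$.
\end{theorem}

\begin{proof}
Take $\nu_j$ and $u_j$ from Proposition~\ref{prop:triangular}. Setting
$\phi=\psi=e_j$ in \eqref{eq:triangular} shows that
$\nu_j\leq E(e_j,e_j)$. By the Radon--Nikod\'ym theorem,
$d\nu_j=w_j\,d\mu$ for a measurable $w_j:\Omega\to[0,\infty)$. Define
measurable maps $f_m:\Omega\to V$ recursively by
\[
  f_m=e_m-\sum_{i<m}\ip{u_i}{e_m}\,f_i.
\]
Induction on $m$ and \eqref{eq:unit} give, at every point and for
every $j$,
\[
  \ip{u_j}{f_m}=\ip{u_j}{e_m}-\sum_{i<m}\ip{u_i}{e_m}\,\delta_{ji}
  =\delta_{jm}.
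\]

Let $j_0(\omega)<j_1(\omega)<\cdots$ be the indices $j$ with
$w_j(\omega)>0$, and let $n(\omega)$ be their number. Put
\[
  \bra{d_k}=w_j^{1/2}\bra{u_j},\qquad g_k=w_j^{-1/2}f_j
  \qquad\text{on the set }\{j_k=j\},
\]
and let $d_k$ and $g_k$ be zero where $k\geq n$. These maps are
measurable, since
\[
  n=\sum_j\chi_{\{w_j>0\}},\qquad
  \{j_k=j\}=\Big\{w_j>0,\ \sum_{i<j}\chi_{\{w_i>0\}}=k\Big\}.
\]
Now \eqref{eq:biorth} follows from $\ip{u_j}{f_m}=\delta_{jm}$, and the
finiteness assertion from \eqref{eq:unit} and $j_k\geq k$. The
integrand in \eqref{eq:main} is $\sum_jw_j\ip\phi{u_j}\ip{u_j}\psi$, so
\eqref{eq:main} is \eqref{eq:triangular}.
\end{proof}

\begin{remark}\label{rem:unique}
Proposition~\ref{prop:triangular} parametrizes the PSFMs. Any finite
positive measures $\nu_j$ and measurable $u_j$ satisfying
\eqref{eq:unit} and $\ip{u_j}{e_m}\in L^2(\nu_j)$ define a PSFM by
\eqref{eq:triangular}. It determines each $\nu_j$, and each $u_j$ up
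to a $\nu_j$-null set. Indeed, once the terms of index less than $j$
are known, so is the sum of the others, and its value at $(e_j,e_m)$
is the measure $\ip{u_j}{e_m}\,d\nu_j$.
\end{remark}

\begin{example}
Consider the one-sided version of the weighted shift example in
\cite[Sec.~2]{HPY}. Let $\nu$ be the normalized Haar measure of the
circle $\T$, let $|c_l|\leq1$ for $l\in\N$, put
$c_{mp}=\prod_{l=m}^{p-1}c_l$ for $m\leq p$, and let $E$ be the
Hermitian form measure with
\[
  E_X(e_m,e_p)=c_{mp}\int_X\lambda^{m-p}\,d\nu(\lambda),
  \qquad m\leq p.
\]
Then \eqref{eq:triangular} holds with $\nu_j=w_j\nu$, where $w_0=1$ and
$w_j=1-|c_{j-1}|^2$ for $j\geq1$, and with
$\ip{u_j(\lambda)}{e_p}=c_{jp}\lambda^{j-p}$ for $p\geq j$. This is
because $c_{jp}=c_{jm}c_{mp}$ for $j\leq m\leq p$, and
$\sum_{j\leq m}w_j|c_{jm}|^2$ telescopes to $1$. Thus $E$ is positive,
and $n(\lambda)$ is one more than the number of weights with
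$|c_l|<1$.
\end{example}

\section{The dilation as a direct integral}\label{sec:direct}

We keep the notation of Theorem~\ref{th:main}. The direct integral
with fibre dimension $n(\omega)$ is the Hilbert space
\[
  K=\bigoplus_{k=0}^\infty L^2(\{n>k\},\mu).
\]
Its elements are viewed as $\ell^2$-valued functions $h=(h_k)$ with
$h_k(\omega)=0$ for $k\geq n(\omega)$. Let $F$ be the spectral measure
$F(X)h=\chi_Xh$. By \eqref{eq:main}, $J\phi=(\ip{d_k}\phi)_{k\in\N}$
defines a linear map $J:V\to K$. The following theorem combines
Theorems 3.6 and 5.1 of \cite{HPY}; a separate abstract construction
of the dilation space is not needed.

\begin{theorem}\label{th:dilation}
{\rm(a)} We have $\ip{J\phi}{F(X)J\psi}=E_X(\phi,\psi)$ for all
$X\in\Sigma$ and $\phi,\psi\in V$, and the vectors $F(X)J\phi$ span a
dense subspace of $K$.

{\rm(b)} If a Hilbert space $K'$, a spectral measure $F'$ in $K'$ and a
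linear map $J':V\to K'$ also have the properties in {\rm(a)}, there is
a unique unitary $U:K\to K'$ with $UF(X)J\phi=F'(X)J'\phi$ for all $X$
and $\phi$. It satisfies $UJ=J'$ and $UF(X)=F'(X)U$.

{\rm(c)} For any such triple, $J'$ is injective if and only if
$E_\Omega(\phi,\phi)>0$ for all $\phi\neq0$.
\end{theorem}

\begin{proof}
(a) The identity is \eqref{eq:main}. If $h\in K$ is orthogonal to all
$F(X)Je_m$, then $\sum_k\overline{h_k}\ip{d_k}{e_m}=0$ almost
everywhere for each $m$. So for almost every $\omega$ the functional
$\sum_k\overline{h_k(\omega)}\bra{d_k(\omega)}$ is zero on $V$.
Evaluating it at $g_\ell(\omega)$ gives $h_\ell(\omega)=0$.

(b) The total families $F(X)J\phi$ and $F'(X)J'\phi$ have the same
inner products, namely $E_{X\cap Y}(\phi,\psi)$. This gives the
existence and uniqueness of $U$, and $X=\Omega$ gives $UJ=J'$. Both
$UF(X)$ and $F'(X)U$ send $F(Y)J\phi$ to $F'(X\cap Y)J'\phi$.

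(c) We have $\|J'\phi\|^2=E_\Omega(\phi,\phi)$.
\end{proof}

\section{Eigenvector expansions of normal operators}\label{sec:normal}

Suppose now that $V$ is dense in a Hilbert space $H$, and that $T$ is
a possibly unbounded normal operator in $H$ with
$V\subset\domain(T)\cap\domain(T^*)$, $TV\subset V$ and
$T^*V\subset V$. A non-zero antilinear functional $\ket d$ on $V$ is a
\emph{generalized eigenvector} of $T$ with eigenvalue $\lambda$ if
$\ip{T^*\psi}d=\lambda\ip\psi d$ for all $\psi\in V$; the definition
for $T^*$ is analogous.

By the spectral theorem \cite[Ch.~13]{Rudin}, there is a spectral
measure $E_0$ on the Borel sets of $\Omega=\sigma(T)$ such that, for
$\phi\in H$ and $\psi\in\domain(T)=\domain(T^*)$,
\begin{equation}\label{eq:spectral}
  \ip\phi{T\psi}=\int\lambda\,\ip\phi{E_0(d\lambda)\psi},\qquad
  \ip\phi{T^*\psi}=\int\bar\lambda\,\ip\phi{E_0(d\lambda)\psi}.
\end{equation}
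We apply Theorem~\ref{th:main} to $E_X(\phi,\psi)=\ip\phi{E_0(X)\psi}$
and the finite measure \eqref{eq:mu}. Since $V$ is dense, $\mu$ and
$E_0$ have the same null sets. The result is \cite[Theorem~8.4]{HPY}.
Its proof below uses only \eqref{eq:biorth} and \eqref{eq:main}, and
does not pass through the direct integral.

\begin{theorem}\label{th:normal}
For $\mu$-almost every $\lambda\in\sigma(T)$ and all $k<n(\lambda)$,
the functional $\ket{d_k(\lambda)}$ is a generalized eigenvector of $T$
with eigenvalue $\lambda$ and of $T^*$ with eigenvalue $\bar\lambda$;
for $k\geq n(\lambda)$ it is zero. For all $\phi,\psi\in V$,
\[
  \ip\phi{T\psi}=\int_{\sigma(T)}\lambda\sum_{k<n(\lambda)}
  \ip\phi{d_k(\lambda)}\ip{d_k(\lambda)}\psi\,d\mu(\lambda).
\]
\end{theorem}

\begin{proof}
Let $C_\lambda(\phi,\psi)$ denote the integrand in \eqref{eq:main}.
For $\phi,\psi\in V$, we use \eqref{eq:spectral} with $E_0(X)\phi$ in
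place of $\phi$ to obtain
\[
  \int_XC_\lambda(\phi,T\psi)\,d\mu(\lambda)=\ip\phi{E_0(X)T\psi}
  =\int_X\lambda\,C_\lambda(\phi,\psi)\,d\mu(\lambda).
\]
The case $X=\sigma(T)$ is the asserted expansion. As $X$ is arbitrary,
$C_\lambda(\phi,T\psi)=\lambda C_\lambda(\phi,\psi)$ almost everywhere.
Outside one null set this holds for all pairs of basis vectors, and
hence for all $\phi,\psi\in V$. There we may take
$\phi=g_k(\lambda)$ with $k<n(\lambda)$, and \eqref{eq:biorth} yields
\[
  \ip{d_k(\lambda)}{T\psi}=\lambda\ip{d_k(\lambda)}\psi,
  \qquad\psi\in V.
\]
The second formula in \eqref{eq:spectral} gives
$\ip{d_k(\lambda)}{T^*\psi}=\bar\lambda\ip{d_k(\lambda)}\psi$ in the
same way. The complex conjugates of these two identities are the
eigenvector equations for $T^*$ and $T$, respectively, and
$d_k(\lambda)\neq0$ by \eqref{eq:biorth}.
\end{proof}

\end{document}
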